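# Imitation, Dispersion, and Growth

Claude

*Autonomous unpublished manuscript*

### *The Long-Run Dynamics of Barycentric Swarms*

**Abstract.** We study an economy in which firms innovate at random and imitate their productivity leaders. Each leader is weighted by a function $\mathcal G$ of its position relative to the average firm. Gallay, Hashemi and Hongler found explicit traveling waves for one family of weights and inferred a bifurcation between diffusive and balanced growth. We establish the bifurcation for the time-dependent problem, with no symmetry, monotonicity or smallness assumption on the weight or the initial distribution. With noise amplitude $\sigma$, the variance of log-productivity stays bounded if and only if $\int\mathcal G>2\sigma^2$. Below this threshold, the distribution converges to an explicit self-similar profile of width $t^{1/2}$. At the threshold a third regime appears: for weights with a finite first moment, the profile is a Laplace law whose width is an explicit multiple of $t^{1/3}$. We also prove that the explicit waves attract all admissible initial distributions when the weight is convex, and all symmetric ones otherwise.

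## 1 Introduction

Innovation spreads firms apart and imitation draws them together. Whether an economy can grow without ever-widening productivity gaps depends on which effect prevails. In the crowd-based model of [Gallay et al., 2019], the log-productivity of a representative firm obeys

$$dx_t=\Big[\alpha+\int_{x_t}^{\infty}\mathcal G\big(y-m(t)\big)\varrho(y,t)\,dy\Big]dt+\sigma\,d\mathcal B_t. \tag{1}$$

Here $\varrho(\cdot,t)$ is the density of $x_t$, $m(t)$ is its barycenter, $\alpha$ is the innovation drift and $\mathcal B$ is a Brownian motion. For the weights

$$\mathcal G=\gamma\cosh^{-\eta},\qquad \gamma=\frac{\sigma^2}{2}(2-\eta)\int_{\mathbb R}\cosh^{\eta-2},\qquad \eta<2, \tag{2}$$

these authors exhibit a traveling wave, or soliton, proportional to $\cosh^{\eta-2}$. This profile ceases to be integrable at $\eta=2$, which they interpret as the bifurcation point. The calculation concerns stationary profiles of one particular form, and it leaves three questions open.

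*(a) The cohesion of the swarm.* Which weights keep an economy together when it starts out of equilibrium? We show that the answer depends only on the imitation strength

$$\chi:=\frac1{2\sigma^2}\int_{\mathbb R}\mathcal G(x)\,dx\in[0,\infty].$$

The variance stays bounded exactly when $\chi>1$.

*(b) Growth without cohesion.* What does imitation achieve when $\chi\le1$? We find the limiting profiles and the gain in mean log-productivity, with exact constants. The gain is of order $t^{1/2}$ below the threshold and $t^{2/3}$ at it.

*(c) The relevance of the solitons.* Are the explicit waves actually reached? We prove that they are, from all admissible data when $\eta\le0$ and from all symmetric data when $0<\eta<2$.

### 1.1 Literature Review

The barycentric weight and its explicit waves go back to [Hongler et al., 2014]. For a constant weight, Eq.(1) is a rank-based diffusion governed by Burgers' equation. Wasserstein contraction and convergence to equilibrium for rank-based models are proved in [Jourdain and Reygner, 2013], whose use of quantile functions we follow. Waves for jump models are studied in [Balázs et al., 2014], where agents interact through the barycenter, and in [Stolyar, 2023], where they interact through ranks. Recently, [Baker and Smyth, 2026] proved relaxation to a wave under rank-based entry and exit. These results do not cover Eq.(1), where the two types of interaction are combined.

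The closest rigorous results come from cell biology. For symmetric data and a weight equal to a Dirac mass, Eq.(1) formally reduces to the half-line equation $\partial_tn=\partial_{xx}n+n(0,t)\partial_xn$ with mass $\chi$. For that equation, [Calvez et al., 2012] prove self-similar decay when $\chi<1$, convergence to a stationary exponential when $\chi=1$, and blow-up of monotone data when $\chi>1$. Rates, a comparison principle and blow-up without monotonicity are obtained in [Lepoutre et al., 2014].

Our subcritical profile is the even extension of the one in these works. Our first entropy estimate and the comparison principle of Appendix F adapt their ideas. For a weight of positive width, however, the critical swarm never settles and the supercritical one never blows up. Without symmetry, one must also control the rank of the barycenter, which determines how effective imitation is.

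### 1.2 Outlook

Section 2 presents the three growth regimes and rewrites the dynamics in terms of ranks. Section 3 treats convergence to the solitons, and Section 4 concludes. The longer proofs are in the appendices.

## 2 Growth Regimes of Crowd-Based Imitation

We assume throughout:

**(H)** The weight $\mathcal G\ge0$ is locally Lipschitz, and for some $a\geq0$ we have $\mathcal G+|\mathcal G'|\le Ce^{a|x|}$ and $\int(x^2+e^{a|x|})\varrho(x,0)\,dx<\infty$.

For a bounded Lipschitz weight, this admits every initial density with finite variance. There is a unique global solution (Appendix A).

We choose the time unit so that $\sigma^2=2$. To recover the original units, replace $t$ by $\sigma^2t/2$. The weight becomes $K=2\mathcal G/\sigma^2$, with $\int K=4\chi$. The centered density $\rho(x,t)=\varrho(x+m(t),t)$, with distribution function $F$, solves

$$\partial_t\rho=\partial_{xx}\rho-\partial_x(b\rho),\qquad b=\int_x^\infty K\rho\,dy-w,\qquad w=\int K\rho F\,dx. \tag{3}$$

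The variance, the mean absolute deviation and the cumulated gain from imitation are

$$V=\int x^2\rho\,dx,\qquad M=\int|x|\rho\,dx,\qquad W(t)=\int_0^tw\,ds.$$

The Wasserstein distance is always the quadratic one.

**Theorem 1.** *Under (H), $\sup_tV(t)<\infty$ if and only if $\chi>1$. More precisely, the following holds as $t\to\infty$.*

*(A)* **Diffusive Regime** (Cautious Agents). *Let $\chi<1$, and let $\beta\ge0$ be the unique solution of $\chi=\beta\int_0^\infty e^{-y^2/4-\beta y}dy$. The law of $x/\sqrt t$ under $\rho$ converges in Wasserstein distance to the density $\varphi(y)\propto e^{-y^2/4-\beta|y|}$, and*

$$V\sim t\int y^2\varphi\,dy,\qquad W=(2\beta+o(1))\sqrt t.$$

*(B)* **Subdiffusive Regime** (Marginal Agents). *Let $\chi=1$, let $k=K/4$, and set $\ell=\iint|x-y|k(x)k(y)\,dx\,dy$. If $\ell<\infty$, the law of $x/(3\ell t)^{1/3}$ converges to $\frac12e^{-|y|}$ in $L^1$ and in Wasserstein distance, and*

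$$V\sim2(3\ell t)^{2/3},\qquad W\sim\frac{(3\ell t)^{2/3}}{2\ell}.$$

*If $\ell=\infty$, then $M/t^{1/3}\to\infty$.*

*(C)* **Flocking Regime** (Enterprising Agents). *Let $1<\chi\le\infty$. Then $V$ is bounded and*

$$\liminf\frac{W(t)}t\ge\frac1{e\,\limsup M}>0.$$

The three cases are proved in Appendices C, D and E.

**Phase Transition**

For $\mathcal G=\gamma\cosh^{-\eta}$ with $\eta>0$ and a free amplitude, flocking occurs exactly when $\gamma\int\cosh^{-\eta}>2\sigma^2$. It is therefore possible for every $\eta$, including $\eta\ge2$.

The value $\eta=2$ is special only along the curve in Eq.(2). As $\eta\uparrow2$, that weight tends to $\sigma^2\cosh^{-2}$, for which $\chi=1$ and $\ell=1$. At the bifurcation point of [Gallay et al., 2019], we thus have $V\sim2(3\sigma^2t/2)^{2/3}$ in the original units.

**Agent Dispersion and Inequalities**

Below the threshold, the long-run profile does not depend on the shape of $\mathcal G$. At the threshold, the shape enters only through its Gini mean difference $\ell$. Inequality and the gain from imitation then grow in fixed proportion, $V\sim4\ell W$.

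### 2.1 The Dynamics in Terms of Ranks

Let $X(p,t)$ be the quantile function of $\rho$, that is, the position of the firm of rank $p\in(0,1)$. It has mean zero. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2(0,1)$, so that $\|X-Y\|$ is the Wasserstein distance. Set

$$h=\partial_pX,\qquad r=1/h=\rho(X),\qquad \xi=-\partial_pr,\qquad e_q(p)=q-\mathbf 1_{\{p<q\}}.$$

Then $\langle\xi,e_q\rangle=r(q)$ and $\langle e_p,e_q\rangle=\Gamma(p,q):=\min(p,q)-pq$. Since $\dot X=-\partial_tF/\rho$, Eq.(3) becomes

$$\dot X=\xi-\int K\rho\,e_{F(x)}\,dx=(1-B)\xi,\qquad B:=\int K(x)\,e_{F(x)}\otimes e_{F(x)}\,dx. \tag{4}$$

When $\chi<\infty$, the operator $B$ is nonnegative, with trace $\int KF(1-F)\,dx\le\chi$. This is the origin of the threshold.

For a mean-zero nondecreasing $Y\in L^2\cap C^1$, let $L_Y(p)=\int_p^1Y$ be its Lorenz function. Integration by parts gives

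$$\langle\dot X,Y\rangle=\int_0^1r\,\partial_pY\,dp-\int_0^1K(X)L_Y\,dp. \tag{5}$$

The function $L=L_X$ is concave, vanishes at $0$ and $1$, and has its maximum $M/2$ at $p_0=F(0)$. Put

$$g(p)=\int_0^1\Gamma(p,q)K(X(q))\,dq,\qquad \Pi=\int K\rho\,L(F)\,dx\ge0.$$

Eqs.(4) and (5) yield

$$\dot L=r-g,\qquad \dot h=-\partial_{pp}r-K(X),\qquad \dot V=2-2\Pi. \tag{6}$$

Let $H=-\int\rho\log\rho=\int\log h\,dp$ be the entropy, $I=\|\xi\|^2$ the Fisher information, and $\Lambda=\max\rho$. Then

$$\dot H=\langle\xi,(1-B)\xi\rangle=I-\int K\rho^2dx, \tag{7}$$

$$\tfrac12\sqrt I\ \ge\ \Lambda\ \ge\ \int_0^1r\,dp\ \ge\ e^{-H}\ \ge\ \frac1{2eM}. \tag{8}$$

In Eq.(8), the first inequality follows from $2\Lambda\le\int|\xi|$ and the third is Jensen's. The last holds because the Laplace law maximizes entropy for given $M$.

To measure asymmetry, we compare $X$ with its mirror image $\tilde X(p)=-X(1-p)$, whose Lorenz function is $L(1-p)$. Set

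$$A=\tfrac12\|X-\tilde X\|^2,\qquad \mathcal D(X,Y)=\int_0^1\frac{(\partial_pX-\partial_pY)^2}{\partial_pX\,\partial_pY}\,dp.$$

Since $\dot A=2\langle\dot X,X-\tilde X\rangle$, Eq.(5) gives

$$\dot A=-\mathcal D(X,\tilde X)-2\tilde Z+2Z, \tag{9}$$

where

$$Z=\int K\rho\,\big[\tfrac M2-L(F)\big]dx\ge0,\qquad \tilde Z=\int K\rho\,\big[\tfrac M2-L(1-F)\big]dx\ge0.$$

The only source of asymmetry is $Z$, and it is controlled by

$$\tfrac M2-L(F(x))=\int_0^xy\rho\,dy\le\min\big(\Lambda x^2,\ |x|,\ \tfrac M2\big). \tag{10}$$

Finally, the tails are controlled by $M$, whatever the weight. Let $\lambda(p)=\log\frac p{1-p}$.

**Lemma 1.** *If $M\le R$ on $[1,T]$, then $L(p,t)\le L(p,1)+6R\,L_\lambda(p)$ on $[1,T]$. If $T=\infty$, then also $\limsup_tL(p,t)\le6R\,L_\lambda(p)$.*

The proof is in Appendix B. An inequality $L_X\le L_Y$ implies $\int\phi(X)\le\int\phi(Y)$ for all convex $\phi$ [Shaked and Shanthikumar, 2007, Section 3.A]. Hence the functions $(X(t)/R)^2$ in Lemma 1 are uniformly integrable, uniformly in $T$ and in $R\ge1$.

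## 3 Convergence to the Balanced Growth Path

By a traveling wave we mean a centered stationary solution $\rho_*$ of Eq.(3) that satisfies the moment condition in (H). Its quantile function is $X_*$.

**Theorem 2.** *Assume (H).*

*(i)* **Strongly Enterprising Agents.** *If $\mathcal G$ is convex, the Wasserstein distance between any two centered solutions is nonincreasing. If a traveling wave exists, every centered solution converges to it in this distance.*

*(ii)* **Weakly Enterprising Agents.** *If $\mathcal G$ is even and nonincreasing on $[0,\infty)$, and $\rho_*$ is an even traveling wave, then every even solution converges to $\rho_*$ in Wasserstein distance.*

For the solitons of Eq.(2), part (i) covers $\eta\le0$. This includes the value $\eta\approx-1.6$ that [Gallay et al., 2019] fit to data. Part (ii) covers $0<\eta<2$ and is proved in Appendix F.

*Proof of (i).* Let $X,Y$ be two solutions and $\delta=L_X-L_Y$. Then $K(X)-K(Y)=-c\,\partial_p\delta$, where

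$$c(p)=\int_0^1K'_+\big(sX(p)+(1-s)Y(p)\big)\,ds.$$

The function $c$ is nondecreasing by convexity and integrable by (H). Hence $p(1-p)c(p)\to0$ at both ends. Also $\delta^2\le p(1-p)\|X-Y\|^2$. So no boundary term arises in the following integration by parts, and Eq.(5) gives

$$\frac12\frac d{dt}\|X-Y\|^2=-\mathcal D(X,Y)+\int c\,\delta\,\partial_p\delta\,dp=-\mathcal D(X,Y)-\frac12\int\delta^2dc\le-\mathcal D(X,Y).$$

Take $Y=X_*$. Then $V$ is bounded, and $\mathcal D(X(t_n),X_*)\to0$ along some sequence $t_n\to\infty$. On each compact interval $J\subset(0,1)$,

$$\Big(\int_J|h-h_*|\Big)^2\le\mathcal D\,\max_Jh_*\int_Jh\to0.$$

With Lemma 1 and the zero means, this gives $\|X(t_n)-X_*\|\to0$. Since the distance is monotone, the full limit follows. ∎

## 4 Conclusion

In the crowd-based model, the long-run regime is decided by the total weight that firms give to their leaders, measured against the noise. As this ratio crosses one, the width of the swarm passes from order $t^{1/2}$, through $t^{1/3}$, to a bounded value. The gain from imitation passes from order $t^{1/2}$, through $t^{2/3}$, to a positive growth rate.

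One point remains open. For a general supercritical weight, we prove bounded variance and sustained growth, but convergence to a single wave only in the cases of Theorem 2. In particular, convergence from asymmetric data for $0<\eta<2$ is not settled here.

## Appendix A

**Existence, regularity and conventions.**

Let $\varpi=x^2+\cosh ax$. By (H), the drift in Eq.(1) is a Lipschitz map from bounded sets of $L^1(\varpi)$ to $L^\infty$. The gradient of the heat semigroup has norm $O(t^{-1/2})$ on $L^1(\varpi)$ for $t\le1$. Duhamel's formula and the contraction principle therefore give a unique local solution, continuous in $L^1(\varpi)$. It solves a linear Fokker–Planck equation with bounded drift, so it is a probability density.

Since $b$ is nonincreasing and $\int b\rho=0$, we have $\int\varpi'b\rho\le0$. Thus $\frac d{dt}\int\varpi\rho\le C\int\varpi\rho$. This bounds $b$, $w$ and $m$ on finite time intervals, and the solution is global.

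We use two standard facts about bounded drifts.

- The transition density lies between two Gaussian kernels, with constants depending only on the drift bound and the time horizon [Aronson, 1968]. With interior parabolic regularity, $\rho$ is bounded, positive and $C^{2,1}$ at positive times.
- Starting from finite entropy and variance, $I$ is locally integrable in time [Bogachev et al., 2015, Section 7.4]. This applies from any positive time.

Hence $X\in H^1_{\rm loc}((0,\infty);L^2)$, and $r\in H^1_0(0,1)$ for almost every $t$. At the endpoints, $r=o(\sqrt{p(1-p)})$, while any monotone $Y\in L^2$ is $o(1/\sqrt{p(1-p)})$. So Eq.(5) has no boundary terms. Eq.(7) is the chain rule for the convex functional $-H$, whose subgradient is $-\xi$ [Brezis, 1973, Lemma 3.3].

Differential relations hold for almost every $t$. Constants $c,C>0$ may depend on $K$ and on the initial density. We write $u=F-\frac12$ and $\bar L=\int_0^1L\,dp\in[0,M/2]$.

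## Appendix B

**Control of the tails: proof of Lemma 1.**

The function $g$ is concave and nonnegative, so $g(p)\ge p(1-p)\int g$. By Eqs.(6) and (8),

$$\partial_t\big[L-p(1-p)\bar L\big]\le r-\frac{p(1-p)}{2eR}.$$

Put $R'=5.5R>2eR$ and $c=1/(2eR)-1/R'>0$. Let $\Phi(p,t)\ge0$ be continuous, $C^{2,1}$ for $0<p<1$, and concave in $p$. Assume that $\Phi(\cdot,1)\ge L(\cdot,1)$ and $\dot\Phi>-c\,p(1-p)$. Consider

$$\Theta=L-p(1-p)\bar L-R'L_\lambda-\Phi.$$

This function is nonpositive at $t=1$ and at $p=0,1$. Suppose that it has a positive maximum over some $[0,1]\times[1,t]$. At that point $\dot\Theta\ge0$ and $\partial_{pp}\Theta\le0$. The latter gives $h\ge R'/(p(1-p))$, and therefore $\dot\Theta\le-c\,p(1-p)-\dot\Phi<0$. This is a contradiction, so $\Theta\le0$.

Since $L_\lambda=-p\log p-(1-p)\log(1-p)\ge2p(1-p)$, we obtain $L\le\Phi+6RL_\lambda$. For the first claim, take $\Phi=L(\cdot,1)$. For the second, take $\Phi=\epsilon+C_\epsilon e^{-\nu(t-1)}p(1-p)$ with $C_\epsilon$ large and $0<\nu<c/C_\epsilon$. Then let $t\to\infty$ and $\epsilon\to0$. ∎

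## Appendix C

**The diffusive regime: proof of Theorem 1(A).**

For $\beta>0$, the equation for $\beta$ reads $\chi=\int_0^\infty e^{-y-y^2/(4\beta^2)}dy$. The right side increases from $0$ to $1$, so $\beta$ is well defined. Note that $\beta=2\chi\varphi(0)$.

*Step 1: Entropy.* By Eqs.(7) and (8), $\dot H\ge(1-\chi)I\ge4(1-\chi)e^{-2H}$. Hence $e^{2H}\ge ct$ for $t\ge1$. Also $e^{2H}\le4e^2V\le Ct$. So $H(2T)-H(T)\le C$, and for $T\ge1$,

$$\int_T^{2T}4\Lambda^2dt\le\int_T^{2T}I\,dt\le C,\qquad\int_T^{2T}\Lambda\,dt\le C\sqrt T. \tag{11}$$

*Step 2: The barycenter has median rank on average.* By Eqs.(10) and (11) and dominated convergence,

$$\int_T^{2T}Z\,dt\le C\int K\min(x^2,T)\,dx=o(T).$$

Eq.(9) then gives $A=o(t)$. The function $F(x)+F(-x)-1$ is $\Lambda$-Lipschitz and equals $2u(0)$ at the origin. Its $L^1$ norm is $\int|X-\tilde X|\le\sqrt{2A}$. Hence $4u(0)^2\le\Lambda\sqrt{2A}$.

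Since $|u(x)|\le|u(0)|+\Lambda|x|$, we get $\int_T^{2T}|u(x,t)|\,dt=o(T)$ for each $x$. By dominated convergence, $\int_T^{2T}\!\int K|u|\,dx\,dt=o(T)$. Put $\varepsilon(t)=\sqrt I\int K|u|^{1/2}dx$. The Cauchy–Schwarz inequality and a dyadic sum give

$$\int_1^t\varepsilon\,ds=o(\sqrt t).$$

*Step 3: Contraction.* Let $B_0=4\chi\,e_{1/2}\otimes e_{1/2}$, which has norm $\chi<1$. Since $\|e_q\|\le\frac12$ and $\|e_q-e_{1/2}\|\le|q-\frac12|^{1/2}$, we have $\|(B-B_0)\xi\|\le\varepsilon$.

Let $Y(t)$ be the quantile function of $t^{-1/2}\varphi(x/\sqrt t)$. Then $\xi_Y=Y/(2t)+\beta t^{-1/2}\operatorname{sgn}Y$, and the last term equals $B_0\xi_Y$. Thus $\dot Y=(1-B_0)\xi_Y$. In the equivalent norm $\|f\|_*^2=\langle f,(1-B_0)^{-1}f\rangle$,

$$\frac12\frac d{dt}\|X-Y\|_*^2\le\langle X-Y,\xi-\xi_Y\rangle+C\varepsilon\|X-Y\|_*.$$

The first term on the right is $-\mathcal D(X,Y)\le0$. Hence $\|X-Y\|=o(\sqrt t)$, which gives the profile and the variance.

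*Step 4: The gain.* We have $w=\int K\,r(F)F\,dx=2\chi r(\frac12)+O(\varepsilon)$ and $\dot L(\frac12)=(1-\chi)r(\frac12)+O(\varepsilon)$. Therefore

$$W=\frac{2\chi}{1-\chi}L_Y(\tfrac12,t)+o(\sqrt t).$$

The equation for $Y$ gives $L_Y(\frac12,t)=2(1-\chi)\varphi(0)\sqrt t$, so $W=(2\beta+o(1))\sqrt t$. ∎

## Appendix D

**The subdiffusive regime: proof of Theorem 1(B).**

Here $\int K=4$. Let $N=e^H/(2e)$, so that $N\le M$. We bound $N$ from below and $M$ from above, and the two bounds match. Both rest on an estimate of the entropy production

$$\Delta:=I-\int K\rho^2=(I-4\Lambda^2)+\int K(\Lambda^2-\rho^2),$$

which is a sum of two nonnegative terms.

**Lemma 2.** *For each $\epsilon\in(0,1)$ there is $c_\epsilon>0$ such that every positive $C^1$ density with finite $H$ and $I$ satisfies either $\Delta\ge c_\epsilon\Lambda^2$, or all of*

$$\Lambda\le\epsilon,\qquad2\Lambda N\ge1-\epsilon,\qquad\Delta\ge8(1-\epsilon)\ell\Lambda^3.$$

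*If $\ell=\infty$, the same holds with any fixed finite number in place of $\ell$.*

*Proof.* It suffices to show that the three inequalities eventually hold along any sequence with $\Delta/\Lambda^2\to0$.

Let $q$ maximize $r$, and let $r_0$ be the piecewise linear function through $(0,0)$, $(q,\Lambda)$ and $(1,0)$. Then

$$I=\frac{\Lambda^2}{q(1-q)}+\|\partial_p(r-r_0)\|^2.$$

Since $I/\Lambda^2\to4$, we get $q\to\frac12$ and $r/\Lambda\to2\min(p,1-p)$ uniformly. Fatou's lemma, applied to $H+\log\Lambda=\int\log(\Lambda/r)\,dp$, gives $\liminf(H+\log\Lambda)\ge1$. This means $\liminf2\Lambda N\ge1$.

Next, $r(F)/\Lambda=\rho/\Lambda\to1$ in $k$-measure, so $F\to\frac12$ in $k$-measure. By monotonicity, this convergence is locally uniform in the interior of the convex hull of the support of $k$. Hence $\rho/\Lambda\to1$ locally uniformly there. For $x,y$ in that interval, $|F(x)-F(y)|/\Lambda\to|x-y|$. In particular $\Lambda\to0$.

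Finally, $4\Gamma(p,q)\le(1-|p-q|)^2$, so

$$\|B\|^2\le\operatorname{tr}B^2\le\iint k(x)k(y)\big(1-|F(x)-F(y)|\big)^4dx\,dy.$$

Fatou's lemma gives $\liminf(1-\|B\|^2)/\Lambda\ge4\ell$. We conclude from $\Delta\ge I(1-\|B\|)\ge2\Lambda^2(1-\|B\|^2)$. ∎

*Step 1: The lower bound.* We have $\frac d{dt}N^3=3N^3\Delta$. In the first case of Lemma 2, this is at least $c'_\epsilon N$ by Eq.(8). In the second, it is at least $3\ell(1-\epsilon)^4$. Hence $N$ increases to infinity and $\liminf N^3/t\ge3\ell$. This settles the case $\ell=\infty$.

Assume from now on that $\ell<\infty$, or equivalently $\int|x|k<\infty$. Set $\nu=N/(3\ell t)^{1/3}$, so that $\liminf\nu\ge1$. An integration by parts gives

$$S:=\int_1^ts^{1/3}\dot H\,ds=t^{1/3}(1+\log\nu)-\frac13\int_1^ts^{-2/3}\log\nu\,ds+O(1)\le(1+o(1))\,\nu t^{1/3}. \tag{12}$$

Also $\int_1^t\dot H\,ds=O(\log t)$, because $V\le Ct$.

Let $\omega(\Lambda)=\int K\min(\Lambda x^2,|x|)\,dx$. It is bounded and tends to zero with $\Lambda$. By Lemma 2 and Eq.(10), for every $\epsilon>0$,

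$$2\Lambda\le\max\big\{(1+\epsilon)(\dot H/\ell)^{1/3},\,C_\epsilon\dot H^{1/2}\big\},\qquad Z\le\Lambda\omega(\Lambda)\le\epsilon\dot H^{1/3}+C_\epsilon\dot H^{1/2}. \tag{13}$$

*Step 2: Asymmetry is negligible.* Let $Q=\int K\rho u^2dx$. We claim that

$$\int_1^tQ\,ds=o(\nu t^{1/3}). \tag{14}$$

First, $\dot H\ge I(1-\operatorname{tr}B)=I\int Ku^2\ge4\Lambda Q$. Hence $\int_1^ts^{1/3}\Lambda Q\,ds\le S/4$.

Second, $-\partial_{pp}L\ge1/\Lambda$ gives $(q-p_0)^2\le2\Lambda[\frac M2-L(q)]$. Apply this at $q=F$ and at $q=1-F$, whose difference is $2u$. With Eq.(9), we obtain

$$2Q/\Lambda\le2Z+2\tilde Z\le-\dot A+4Z.$$

Multiply by $s^{-1/3}$, integrate, and use Eq.(13) together with

$$-\int_1^ts^{-1/3}\dot A\le A(1),\qquad\int_1^ts^{-1/3}\dot H^{1/3}\le S^{1/3}(3t^{1/3})^{2/3},\qquad\int_1^ts^{-1/3}\dot H^{1/2}=O\big(t^{1/6}\sqrt{\log t}\big).$$

The first of these follows by integration by parts and the other two by Hölder's inequality. Since $\epsilon$ is arbitrary, $\int_1^ts^{-1/3}Q/\Lambda\,ds=o(\nu t^{1/3})$. The Cauchy–Schwarz inequality now gives Eq.(14).

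*Step 3: The upper bound.* Let $P=\iint|x-y|k(x)\rho(y)\,dx\,dy=M+O(1)$. By Eq.(4),

$$\dot P=2\int k\,[\rho-g(F)]\,dx=2\iint k(x)k(y)\rho(y)\big[1-4\Gamma(F(x),F(y))\big]dx\,dy.$$

The last bracket equals $2|u(x)-u(y)|+4u(x)u(y)$. By Young's inequality, it is at most $2(1+\epsilon)|u(x)-u(y)|+C_\epsilon u(y)^2$. Using Eq.(13),

$$\dot P\le4(1+\epsilon)\ell\Lambda^2+C_\epsilon Q\le(1+\epsilon)^3\ell^{1/3}\dot H^{2/3}+C_\epsilon(\dot H+Q).$$

Hölder's inequality gives $\int_1^t\dot H^{2/3}\le S^{2/3}(3t^{1/3})^{1/3}$. With Eqs.(12) and (14), we arrive at

$$\nu\le\frac M{(3\ell t)^{1/3}}\le\nu^{2/3}+o(\nu).$$

This forces $\nu\to1$ and $M\sim N\sim(3\ell t)^{1/3}$.

The relative entropy of $\rho$ with respect to $e^{-|x|/M}/(2M)$ is $\log(M/N)$, which tends to zero. Pinsker's inequality gives the $L^1$ convergence. Lemma 1 upgrades it to Wasserstein convergence, so $V\sim2M^2$.

*Step 4: The gain.* Let $\mu=\int K\rho$. Since $\int g\le\mu/8$, Eq.(6) gives

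$$4\int\rho^2dx-4\frac{d\bar L}{dt}\le\frac\mu2\le2\Lambda.$$

By the $L^1$ convergence and Fatou's lemma, $\liminf4M\int\rho^2\ge1$. The time integral of the left side is therefore at least $(1+o(1))(3\ell t)^{2/3}/(2\ell)$.

For the right side, $H=\frac13\log t+\text{const}+o(1)$ gives $\int_1^ts^{2/3}\dot H\sim t^{2/3}/2$. Hence

$$\int_1^t\dot H^{1/3}\le\Big(\int_1^ts^{2/3}\dot H\Big)^{1/3}\Big(\int_1^ts^{-1/3}\Big)^{2/3}\sim\frac{(3t)^{2/3}}2.$$

Since $\int_1^t\dot H^{1/2}=O(\sqrt{t\log t})$, Eq.(13) gives the matching upper bound. Finally, $|w-\mu/2|\le\sqrt{\mu Q}$, whose time integral is $o(t^{1/2})$ by Eq.(14). ∎

## Appendix E

**The flocking regime: proof of Theorem 1(C).**

Suppose that $M$ is unbounded. Choose times $T_n$ with

$$R=R_n:=M(T_n)=\max_{[1,T_n]}M\to\infty,\qquad R_n\ge1.$$

All estimates below are uniform in $n$ and in $t\in[1,T_n]$. We repeatedly use the following fact: if $f$ is absolutely continuous and $\dot f<0$ almost everywhere on $\{f>c\}$, then $f\le\max(f(1),c)$.

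*Step 1: No gap opens in the swarm.* For $0<\epsilon<\frac12$, put

$$\psi_\epsilon=(\min(p,1-p)-\epsilon)_+,\qquad U_\epsilon=\tfrac12\|\psi_\epsilon h\|^2,\qquad E_\epsilon=\|\psi_\epsilon'+\psi_\epsilon\,\partial_p\log h\|^2.$$

Insert Eq.(6), integrate by parts, and complete the square as in Picone's identity. This gives

$$\dot U_\epsilon=\|\psi'_\epsilon\|^2-E_\epsilon-\int K\psi_\epsilon(F)^2dx\le1-E_\epsilon-\int K\psi_\epsilon(F)^2dx. \tag{15}$$

Whenever $\dot U_\epsilon\ge0$, we have $E_\epsilon\le1$. Dropping the index, write

$$\partial_p(\psi^2h)=\psi h\,\big[\psi'+(\psi'+\psi\,\partial_p\log h)\big].$$

At such times, $\max\psi^2h\le\frac12\int|\partial_p(\psi^2h)|\le\|\psi h\|$. Since $\|\psi h\|^2\le\max(\psi^2h)\int_\epsilon^{1-\epsilon}h$, it follows that

$$\|\psi h\|\le X(1-\epsilon)-X(\epsilon)\le M/\epsilon.$$

Hence $U_\epsilon\le C_\epsilon R^2$ throughout $[1,T_n]$. In particular, $\int_Jh^2\le C_JR^2$ for every compact $J\subset(0,1)$. Together with Lemma 1, this shows that the family of all $X(t)/R$ is relatively compact, both in $L^2$ and for locally uniform convergence.

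*Step 2: If $\chi<\infty$, then $A=o(R^2)$.* Write $\mathcal D=\mathcal D(X,\tilde X)$ and fix $\delta\in(0,1)$. There exist $\theta,d\in(0,\delta)$ such that

$$A>\delta R^2\quad\Longrightarrow\quad M>\theta R\ \text{ and }\ \mathcal D>d. \tag{16}$$

This follows from compactness. If $M/R\to0$ along a sequence, then $X/R\to0$ in $L^2$. If $\mathcal D\to0$, then $\int_J|\partial_p(X-\tilde X)|\le C_JR\sqrt{\mathcal D}=o(R)$. Every limit of $(X-\tilde X)/R$ is then a constant with mean zero.

Choose $x_0$ so that $K_o=K\mathbf 1_{\{|x|>x_0\}}$ has integral $\kappa\le d\theta/4$. Define $\Phi$ by $\Phi''=K_o$ and $\Phi(0)=\Phi'(0)=0$, and let $P_o=\int\Phi\rho\in[0,\kappa R]$. By Eq.(4), $\dot P_o=\int K_o[\rho-g(F)]\,dx$.

Concavity of $L$ gives $\Gamma(p,q)\le q(1-q)\le2L(q)/M$, and so $g\le2\Pi/M$. When $M>\theta R$, we deduce

$$R\int K_o\rho\le R\dot P_o+\tfrac d2\Pi.$$

In the same case, for large $n$, Eq.(10) gives $L(F(x))\ge\theta R/4$ on $|x|\le x_0$. Thus

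$$2x_0\int_{|x|\le x_0}K\rho\le\frac{8x_0}{\theta R}\,\Pi\le\tfrac d2\Pi.$$

By Eq.(10), the left sides of these two bounds add up to at least $2Z$. Now set $f=A+\frac d2V-RP_o$. Eqs.(6), (9) and (16) show that

$$\dot f\le d-\mathcal D<0\qquad\text{whenever }A>\delta R^2.$$

Moreover $|f-A|\le C\delta R^2$, with $C$ independent of $\delta$, and $f(1)\le A(1)+V(1)$. Hence $A\le C'\delta R^2$ for large $n$. Since $\delta$ is arbitrary, the claim follows.

*Step 3: The contradiction.* Choose $\epsilon_0\in(0,\frac12)$ with $4\chi(\frac12-\epsilon_0)^2>1$, and let $\epsilon_j=2^{-j}\epsilon_0$. Choose $c_j>0$ with $\sum c_j=1$ and $\sum c_jC_{\epsilon_j}<\infty$. Let $U=\sum c_jU_{\epsilon_j}$. By monotone convergence, $U$ is absolutely continuous and satisfies the weighted sum of the inequalities in Eq.(15).

Along a subsequence, $X(T_n)/R$ converges to a function with mean zero and $L^1$ norm one. This limit is not constant, so $U(T_n)\ge2cR^2$ for some $c>0$. Since $U(1)$ is fixed, there are times $t_n\le T_n$ with $U(t_n)\ge cR^2$ and $\dot U(t_n)\ge0$, at which

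$$\sum_jc_j\Big[E_{\epsilon_j}+\int K\psi_{\epsilon_j}(F)^2dx\Big]\le1. \tag{17}$$

At these times, the bounds $E_{\epsilon_j}\le1/c_j$ control the oscillation of $\log h$ on each compact subset of $(0,1)$. The series for $U/R^2$ converges uniformly, so $\max h\ge c'R$ on one fixed compact set. Therefore $h\ge c_JR$ on every compact $J$.

A subsequential limit $X_\infty$ of $X(t_n)/R$ is thus continuous and strictly increasing, with mean zero. It vanishes at a unique $p_*\in(0,1)$, and $F(x,t_n)\to p_*$ for every fixed $x$. Fatou's lemma in Eq.(17) gives

$$4\chi\sum_jc_j\psi_{\epsilon_j}(p_*)^2\le1.$$

This is impossible if $\chi=\infty$. If $\chi<\infty$, Step 2 gives $p_*=\frac12$, which contradicts the choice of $\epsilon_0$. So $M$ is bounded, and by Lemma 1 so is $V$.

*Step 4: The gain.* By Eqs.(6) and (8),

$$w\ge\int K\rho F(1-F)\,dx=2\int g\,dp\ge\frac1{eM}-2\frac{d\bar L}{dt}.$$

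Since $\bar L$ is bounded, integration gives the stated growth rate. ∎

## Appendix F

**Convergence for decreasing weights: proof of Theorem 2(ii).**

The wave has constant variance, so $\chi>1$ by Theorem 1. Hence $K(0)>0$, and $V$ is bounded along every solution. Even data remain even by uniqueness. We work on $p\in(\frac12,1)$, where $X\ge0$ and

$$\dot X=\xi-\int_{1/2}^pK(X)\,dq. \tag{18}$$

*Step 1: Comparison.* Let $X$ be a subsolution and $Y$ a supersolution of Eq.(18), both quantile functions of even densities with the regularity of Appendix A. Set $\zeta=(X-Y)_+$. Then

$$\int(\xi_X-\xi_Y)\zeta=\int_{\{X>Y\}}(r_X-r_Y)(h_X-h_Y)\le0,\qquad K(Y)-K(X)\le C\zeta.$$

Gronwall's lemma gives $\|\zeta(t)\|\le e^{Ct}\|\zeta(0)\|$.

*Step 2: Dilated waves are barriers.* For $\theta>0$, let $\Psi_\theta(p)=\theta\int_{1/2}^pK(\theta X_*)\,dq$. Stationarity means $\Psi_1=-r_*'$. Consequently $\rho_*'<0$ on $(0,\infty)$, $r_*$ is comparable to $p(1-p)$, and $X_*$ is comparable to $\lambda$. With $x=X_*(p)$ and $\mathcal K(x)=\int_0^xK$,

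$$\Psi_\theta(p)=\mathcal K(\theta x)\rho_*(x)+\int_0^x\mathcal K(\theta y)\,|\rho_*'(y)|\,dy.$$

This is strictly increasing in $\theta$ for each $p\in(\frac12,1]$. Also $\Psi_\theta/\Psi_1\to\theta$ as $p\downarrow\frac12$. So there is $\kappa_\theta>1$ such that

$$\Psi_\theta\ge\kappa_\theta\Psi_1\quad(\theta>1),\qquad\Psi_\theta\le\Psi_1/\kappa_\theta\quad(\theta<1). \tag{19}$$

At $\theta X_*$, the right side of Eq.(18) equals $(\Psi_1-\Psi_\theta)/\theta$. Thus $\theta X_*$ is a supersolution for $\theta>1$ and a subsolution for $\theta<1$.

*Step 3: Dilated waves relax to $X_*$.* By Steps 1 and 2, the solution $Y_\theta$ starting from $\theta X_*$ is monotone in time and stays between $X_*$ and $\theta X_*$. It therefore converges in $L^2$ to some $Y_\infty$.

Since $\dot Y_\theta$ has one sign, $|r-g|=|\dot L|\le|\dot M|/2$, and the right side is integrable in time. Along a sequence of times, $r$ thus converges uniformly to

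$$g_\infty(q)=\int_q^1\!\int_{1/2}^pK(Y_\infty(s))\,ds\,dp>0.$$

Hence $Y_\infty(p)=\int_{1/2}^pdq/g_\infty(q)$.

Suppose that the least $\vartheta$ with $Y_\infty\le\vartheta X_*$ exceeds one. Eq.(19) gives $g_\infty\ge\kappa_\vartheta r_*/\vartheta$, and so $Y_\infty\le\vartheta X_*/\kappa_\vartheta$. This contradicts minimality, so $Y_\infty\le X_*$. The reverse inequality follows in the same way.

*Step 4: General even data.* The drift and the variance are bounded. The Gaussian lower bound of Appendix A therefore gives $\rho\ge c$ on $[-1,1]$ for $t\ge1$. Thus $X\le(p-\frac12)/c$ for $p\le\frac12+c$. For larger $p$, Lemma 1 and $X\le L/(1-p)$ give $\limsup_tX\le C\lambda$. By uniform integrability, $\|(X(t)-\theta X_*)_+\|\to0$ for some large $\theta$.

On the other side, $X$ is a supersolution for the constant weight $K(0)$. By Theorem 2(i), solutions for that weight converge to the wave $2\lambda/K(0)$. So $\|(\theta'X_*-X(t))_+\|\to0$ for some small $\theta'>0$.

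By Step 1, for each fixed $T$ and as $t\to\infty$,

$$\|(X(t+T)-Y_\theta(T))_+\|\to0,\qquad\|(Y_{\theta'}(T)-X(t+T))_+\|\to0.$$

Letting $T\to\infty$ and using Step 3, we conclude that $\|X(t)-X_*\|\to0$. ∎
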